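# Generalized Mixed Dynkin Games with Borel Stopping Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Dynkin game whose criterion is a nonlinear expectation induced by a Backward Stochastic Differential Equation (BSDE), and in which both players also control the drift and the volatility of a nondegenerate diffusion. The rewards are continuous, but player $i$ may stop only in a given subset $D_i$ of space-time. For arbitrary Borel sets $D_1$ and $D_2$, we prove that the game has a value, strategies being understood as limits of step-by-step strategies. Up to $\varepsilon$, the value is determined by compact subsets of the $D_i$ and of their complements. In the case of one region, this extends the capacitability theorem of Choquet and Hunt to uniformly parabolic Isaacs operators, without convexity or subadditivity. The proof applies Borel determinacy to a game played across the scales of the resolvent.

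**Key words:** mixed Dynkin game, nonlinear expectation, volatility control, irregular barriers, Isaacs equation, capacitability, Borel determinacy.

**AMS subject classifications:** 91A15, 60G40, 49L25, 31C45.

## 1 Introduction

In a Dynkin game, two players choose stopping times $\tau_1$ and $\tau_2$, and the first to stop determines the reward that player 2 pays to player 1. Dumitrescu, Quenez and Sulem [8] evaluate this reward by a nonlinear expectation $\mathcal E$ induced by a BSDE, which gives the criterion
$$\mathcal E_{0,\tau_1\wedge\tau_2}\big(\xi_{\tau_1}\mathbf 1_{\{\tau_1\le\tau_2\}}+\zeta_{\tau_2}\mathbf 1_{\{\tau_2<\tau_1\}}\big).$$
For right-continuous barriers $\xi\le\zeta$ with left limits satisfying Mokobodzki's condition, they show that the game has a value. They also treat a mixed game in which the players control the driver, and they link the Markovian game with a double obstacle problem.

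This theory has been extended in two directions. One allows more irregular barriers [10, 12], under a single probability measure. The other allows control of the volatility, by one player in [1, 2, 9, 20] and by both players in [3]. In these last works the barriers are continuous, although [9] admits a Borel terminal reward.

When both players control the volatility, irregular barriers are out of reach of these methods. The laws of the state are mutually singular, and the value is neither convex nor concave in the rewards. The basic test is a barrier carried by a Borel set. For a single Markov process this case is settled by Hunt's theorem [11], which approximates a Borel set by compact and open sets using Choquet's theory [5]. That theory rests on strong subadditivity. For games, even subadditivity fails (Remark 6.2).

In this paper, we settle this case for two controllers and two stoppers. The state is a uniformly nondegenerate controlled diffusion, Isaacs' condition holds, and player $i$ may stop only in an arbitrary Borel set $D_i$. Our results are the following.

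- For each $\varepsilon>0$, player 1 loses at most $\varepsilon$ if he stops only on a suitable compact subset of $D_1$, while his opponent may stop everywhere outside a suitable compact set disjoint from $D_2$. The same holds for player 2 (Theorem 5.1).
- The game has a value (Theorem 5.2).
- For an Isaacs operator, the infimum of the supersolutions lying above an obstacle on a Borel set is the supremum of the corresponding functions over its compact subsets (Theorem 6.1).

To our knowledge these results are new even for a zero driver and a single stopper. The first and third are statements about the Isaacs equation and involve no notion of strategy. For the second, strategies are sequences of step-by-step rules, as in the theory of Krasovskii and Subbotin [14] for closed targets.

The proof starts from Martin's method for Blackwell games [19]. There, one player announces continuation values and the other challenges one of them, and determinacy yields approximations by closed sets. This does not apply directly here, because a stopper may approach his region at every date and at every scale. We therefore index the rounds by scale instead of time. The solution is a fixed point of a resolvent with parameter $2^k$. This resolvent is local at scale $2^{-k/2}$ and essentially depends on finitely many averages of its argument, uniformly in the barriers. Earlier announcements are carried along in a source term, an idea suggested by Walukiewicz's treatment of pushdown games [22]. To pass from one region to two, we use an alternative of the kind introduced by Caffarelli and Evans [4].

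We work in a Brownian, Markovian framework. Jumps are not covered, nor are rewards that are merely Borel on the stopping regions.

Section 2 contains the notation and defines the game. Section 3 treats continuous barriers. Section 4 provides estimates that do not depend on the barriers. The main theorems are proved in Section 5, and Section 6 is devoted to capacitability. A proof of classical type is left to the Appendix.

## 2 Notation and definitions

Let $T>0$, let $W$ be a $d$-dimensional Brownian motion, and let $\mathbb A$ and $\mathbb B$ be measurable spaces of actions. Points of $Z=[0,T]\times\mathbb R^d$ are written $z=(t,x)$. Distances in $Z$ are taken in the maximum norm. "Near $K$" means "on a neighborhood of $K$".

**Assumption 2.1.**

1. The maps $\mu(t,x,a,b)\in\mathbb R^d$ and $\sigma(t,x,a,b)\in\mathbb R^{d\times d}$ are measurable and bounded. They are Lipschitz in $x$ and uniformly continuous in $t$, uniformly in the other variables. Moreover $\sigma\sigma^\top\ge\lambda I$ for some $\lambda>0$.
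2. The driver $f(t,x,a,b,y,\pi)$ is measurable and uniformly Lipschitz in $(y,\pi)$, and $f(\cdot,0,0)$ is bounded. For some modulus $\omega$,
$$|f(t,x,a,b,y,\pi)-f(t',x',a,b,y,\pi)|\le\omega(|x-x'|)+\omega(|t-t'|)(1+|y|+|\pi|).$$
3. With $H^{a,b}(t,x,y,q,\Gamma)=\mu\cdot q+\frac12\mathrm{Tr}(\sigma\sigma^\top\Gamma)+f(t,x,a,b,y,\sigma^\top q)$, Isaacs' condition holds:
$$H:=\sup_a\inf_bH^{a,b}=\inf_b\sup_aH^{a,b}.$$
4. The rewards $h_1\le h_2$ on $Z$ and $g$ on $\mathbb R^d$ are bounded and uniformly continuous, and $h_1(T,\cdot)\le g\le h_2(T,\cdot)$.

After multiplying rewards and solutions by $e^{Ct}$ with $C$ large, we may and do assume that $y\mapsto f+y$ is nonincreasing. We set
$$M=2+\sup\big(|h_1|+|h_2|+|g|+|f(\cdot,0,0)|\big).$$

Fix $z_0=(t_0,x_0)$ with $t_0<T$, and use the filtration generated by the increments of $W$ after $t_0$. A *play* consists of progressively measurable controls $a,b$ and stopping times $\tau_1,\tau_2$ valued in $[t_0,T]$. Its state process solves
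$$dX_s=\mu(s,X_s,a_s,b_s)\,ds+\sigma(s,X_s,a_s,b_s)\,dW_s,\qquad X_{t_0}=x_0 .$$
Its reward is
$$I=h_1(\tau_1,X_{\tau_1})\mathbf 1_{\{\tau_1\le\tau_2,\ \tau_1<T\}}+h_2(\tau_2,X_{\tau_2})\mathbf 1_{\{\tau_2<\tau_1\}}+g(X_T)\mathbf 1_{\{\tau_1=\tau_2=T\}}.$$
Its *criterion* is $J=\mathcal E_{t_0,\tau_1\wedge\tau_2}(I)$, where $\mathcal E$ is induced by the BSDE with driver $f(s,X_s,a_s,b_s,\cdot,\cdot)$. Player 1 maximizes $J$ and player 2 minimizes it.

We use the flow property and the comparison theorem for Lipschitz BSDEs, and the following estimate [24, Chapter 4]. If two such equations have terminal conditions differing by $\delta\xi$ and drivers differing by $\delta f$ along one of the solutions, then
$$|\delta Y_s|^2\le C\,E\Big[|\delta\xi|^2+\Big(\int_s^T|\delta f_r|\,dr\Big)^2\,\Big|\,\mathcal F_s\Big].\tag{2.1}$$

**Definition 2.2 (Simple strategy).** A simple strategy consists of a finite time grid and, for each date $s<T$ of the grid, a measurable function of $X_s$. This function selects the action used until the next date and decides whether to stop at $s$. A player who never decides to stop has stopping time $T$.

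A simple strategy determines a unique play against any control and stopping time of the opponent, and against any simple strategy. It cannot, in general, stop on a thin set such as a hypersurface. We therefore pass to limits.

Let $D_1,D_2\subset Z$ be Borel sets containing $\{T\}\times\mathbb R^d$. A sequence of plays *respects* $D_i$ if every weak limit point of the laws of $(\tau_i,X_{\tau_i})$ is carried by $D_i$. These laws are tight, since $\mu$ and $\sigma$ are bounded.

**Definition 2.3 (Strategies and values).** A *strategy* of player $i$ is a sequence of simple strategies whose plays respect $D_i$, whatever sequence of controls and stopping times the opponent uses. A *reply* to it is such a sequence of the opponent for which the plays also respect the opponent's region. Writing $J_n$ for the criterion of the $n$-th play, we set
$$\underline V=\sup_{\text{strategies of }1}\ \inf_{\text{replies}}\ \liminf_nJ_n,\qquad \overline V=\inf_{\text{strategies of }2}\ \sup_{\text{replies}}\ \limsup_nJ_n .$$
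The game *has a value* if $\underline V=\overline V$.

Playing two strategies against each other shows that $\underline V\le\overline V$.

## 3 Continuous barriers and links with double obstacle problems

Let $L\le U$ be bounded and uniformly continuous on $Z$, with $L(T,\cdot)\le g\le U(T,\cdot)$. Write $H[v]=H(t,x,v,Dv,D^2v)$ and consider
$$\max\big\{v-U,\ \min\{v-L,\ -\partial_tv-H[v]\}\big\}=0\quad(t<T),\qquad v(T,\cdot)=g.\tag{3.1}$$
A subsolution is an upper semicontinuous function $v\le U$ that satisfies $-\partial_tv-H[v]\le0$ in the viscosity sense at the points where $v>L$. Supersolutions are defined symmetrically. All data are extended to $t\in[-1,0]$ by their values at $t=0$, so that the initial time plays no special role.

The classical comparison principle holds (see [6, Sections 5.D and 8] and [3]): a bounded subsolution lies below a bounded supersolution if it does so at $t=T$. The same is true on a box, if the inequality holds on the lateral boundary and on the final face.

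**Theorem 3.1.** *Problem (3.1) has a unique bounded continuous solution $v$. In the game with rewards $L,U,g$, for each $\varepsilon>0$, player 1 has a simple strategy ensuring $J\ge v(z_0)-\varepsilon$ against all controls and stopping times of player 2.*

*If a constant $c$ satisfies $c\le g$, $c\le U$ and $f(\cdot,c,0)\ge0$, this strategy can be chosen to stop before $T$ only where $L\ge c$. The symmetric statements hold for player 2.*

This is essentially known [3, 21]. A proof in the form we need is given in the Appendix.

A *cutoff* is a uniformly continuous function from $Z$ to $[0,1]$. For a pair $\psi=(\psi_1,\psi_2)$ of cutoffs, let $u^\psi$ be the solution of (3.1) with
$$L^\psi=\psi_1h_1-(1-\psi_1)M,\qquad U^\psi=\psi_2h_2+(1-\psi_2)M .$$
By comparison, $|u^\psi|\le M-1$, and $u^\psi$ is nondecreasing in $\psi_1$ and nonincreasing in $\psi_2$. For compact sets $K_i,F_i\subset Z$, define
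$$\begin{aligned}\underline u(K_1,F_2)&=\inf\{u^\psi(z_0):\ \psi_1=1\text{ near }K_1,\ \psi_2=0\text{ near }F_2\},\\ \overline u(F_1,K_2)&=\sup\{u^\psi(z_0):\ \psi_1=0\text{ near }F_1,\ \psi_2=1\text{ near }K_2\}.\end{aligned}$$

**Lemma 3.2.** *If $K_i\subset D_i$ and $F_i\subset Z\setminus D_i$ are compact, then*
$$\underline u(K_1,F_2)\le\underline V\le\overline V\le\overline u(F_1,K_2).$$

*Proof.* Choose $\psi_1^n$ equal to $1$ near $K_1$ and to $0$ at distance at least $1/n$ from $K_1$. Choose $\psi_2^n$ equal to $0$ near $F_2$ and to $1$ at distance at least $1/n$ from $F_2$.

Theorem 3.1, with $c=1-M$, gives a simple strategy that ensures $u^{\psi^n}(z_0)-1/n$ for the rewards $L^{\psi^n},U^{\psi^n},g$ and stops before $T$ only where $\psi^n_1>0$. The sequence of these strategies respects $D_1$.

Given a reply, let $E_n$ be the event that $(\tau_2,X_{\tau_2})$ is within distance $1/n$ of $F_2$ in the $n$-th play. Then $P(E_n)\to0$, since otherwise some limit law would charge $F_2$. Outside $E_n$ the true reward is at least the modified one. By (2.1),
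$$J_n\ge u^{\psi^n}(z_0)-1/n-CP(E_n)^{1/2}.$$
This proves the first inequality. The last one is symmetric. $\square$

## 4 A priori estimates independent of the barriers

For an integer $k\ge0$ and a bounded uniformly continuous *source* $m$, the *problem of level $k$* is (3.1) with barriers $L^\psi,U^\psi$ and driver $f-(2^k-1)y+m$. Its solution is denoted by $G_k^\psi m$. Thus $u^\psi=G_0^\psi0$. By comparison, for each constant $\theta\ge0$,
$$m\le m'+2^k\theta\quad\Longrightarrow\quad G^\psi_km\le G_k^\psi m'+\theta.\tag{4.1}$$
A source is *admissible at level $k$* if $|m|\le(2^k-1)M$. In that case $|G_k^\psi m|\le M$.

### 4.1 Localization

Let $B_\rho(z)=\big([t,t+\rho]\times(x+[-\rho,\rho]^d)\big)\cap Z$.

**Lemma 4.1.** *There are constants $C_0\ge1$ and $\kappa>0$, independent of $k$ and $\psi$, with the following property. Let $v,v'$ be continuous and bounded by $M+1$, with $v\le v'$ at time $T$ in $B_\rho(z)$. Suppose that in $B_\rho(z)$ they are a subsolution and a supersolution of problems of level $k$, with the same barriers and with sources $m\le m'+2^k\theta$, where $\theta\ge0$. Then*
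$$v(z)\le v'(z)+\theta+C_0\exp(-\kappa2^{k/2}\rho).$$

*Proof.* Let $\zeta(z')=\exp\big(\kappa(1+2^k|z'-z|^2)^{1/2}\big)$, with the Euclidean norm. For $\kappa\le1$, the derivatives of $\zeta$ of orders one and two are bounded by $C\kappa2^k\zeta$. The function $H$ is Lipschitz in $(q,\Gamma)$, and $H+y$ is nonincreasing in $y$. Hence, for small $\kappa$,
$$v'+\theta+(2M+2)e^{-\kappa2^{k/2}\rho}\zeta$$
is a supersolution of the problem with source $m$. It dominates $v$ on the lateral boundary and on the final face of the box. Apply the comparison principle. $\square$

### 4.2 Stability and compactness

In the rest of this section we assume the following condition, to which the main theorem will be reduced.

**(P)** The data, sources and cutoffs are periodic in each coordinate of $x$. There are a smooth periodic function $\varphi$ and $\gamma>0$ such that $h_1+3\gamma\le\varphi\le h_2-3\gamma$.

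We then regard $Z$ as the compact product of $[0,T]$ and a torus. By uniqueness, for all $j,k\ge0$,
$$v=G_k^\psi m\quad\Longrightarrow\quad v=G_j^\psi\big(m+(2^j-2^k)v\big).\tag{4.2}$$

**Lemma 4.2.** *For each $k$ there is $C_k$ such that, for all $\psi,m,m'$,*
$$\|G_k^\psi m-G_k^\psi m'\|_\infty\le C_k\|m-m'\|_{L^{2d+2}(Z)}.$$

*Proof.* By Theorem 3.1, it suffices to compare the two criteria of an arbitrary play. By (2.1), the square of their difference is at most $C\,E\int|m-m'|^2(s,X_s)\,ds$.

Krylov's estimate [15, Chapter 2] bounds the expected time integral of a nonnegative function of $(s,X_s)$, up to the exit from a unit ball, by a constant times its $L^{d+1}$ norm, uniformly in the controls. We sum over successive exits from unit balls, whose expected number before $T$ is bounded. $\square$

Let $\mathcal S_k$ be the set of all $G_k^\psi m$, with $\psi$ arbitrary and $m$ admissible. Let $v\in\mathcal S_k$. Where $v>\varphi$ the lower barrier is inactive, and where $v<\varphi$ the upper one is. Hence both $w=(v-\varphi)^+$ and $w=(v-\varphi)^-$ are viscosity subsolutions of
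$$-\partial_tw-\mathcal M^+(D^2w)-C|Dw|\le N.\tag{4.3}$$
Here $\mathcal M^+$ is a fixed Pucci maximal operator, and $N$ depends on $k$ but not on $\psi$ or $m$. The same holds with $\varphi\pm\gamma$ in place of $\varphi$.

Set $Q_r(z)=[t,t+r^2]\times(x+[-r,r]^d)$ and $Q_r^+(z)=Q_r(t+2r^2,x)$. We use the weak Harnack inequality [16, 13] in the following form. There are $\alpha\in(0,1)$ and $C_1$ such that, if $r\le1$ and $w\le S$ is a continuous subsolution of (4.3) in $Q_{2r}(z)$, then
$$\Big(\frac1{|Q_r^+|}\int_{Q_r^+(z)}(S-w)^\alpha\Big)^{1/\alpha}\le C_1\Big(S-\sup_{Q_r(z)}w+Nr^2\Big).\tag{4.4}$$

**Lemma 4.3.** *The set $\mathcal S_k$ is relatively compact in $L^{2d+2}(Z)$.*

*Proof.* It suffices to show that a uniformly bounded sequence $(w_n)$ of continuous subsolutions of (4.3) has a subsequence converging in $L^1$.

Pass to a subsequence that converges weakly in $L^2$ to some $\bar w$. By compactness of $\Gamma$-convergence [7, Theorem 8.5], we may also assume that
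$$w^*(z):=\limsup_{n\to\infty,\ z'\to z}w_n(z')$$
is, for each $z$, the limit of $w_n(z_n)$ for some sequence $z_n\to z$.

Fix an interior point $z$ and $\eta>0$, and let $S=w^*(z)+\eta$. On a neighborhood of $z$ we have $w^*\le S$, and $w_n\le S$ for large $n$. For small $r$, apply (4.4) at $z_n$ and let $n\to\infty$. Since the $w_n$ are bounded, we get
$$\frac1{|Q_r^+|}\int_{Q_r^+(z)}(w^*-\bar w)\le C(\eta+r^2)^\alpha .$$
Lebesgue's differentiation theorem gives $w^*\le\bar w$ almost everywhere. On the other hand, $(w_n-w^*)^+\to0$ pointwise. These two facts imply that $w_n\to w^*$ in $L^1$. $\square$

Cut $[0,T]$ and each circle factor of the torus into $2^n$ equal parts. This divides $Z$ into *cells of generation $n$*. A *probe* of generation $n$ is either the normalized Lebesgue measure on such a cell or the Dirac mass at $z_0$. We write $p(v)=\int v\,dp$. The distance between two probes is the distance between their supports. Each probe is a convex combination of probes of any later generation contained in its support.

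Let $(\chi_p)$ be a continuous partition of unity indexed by the cells of generation $n$, with $\chi_p$ supported within one diameter of its cell. Set
$$\Pi_nv=\sum_p\chi_p\,p(v).$$
For a real function $w$ on the probes of generation $n$, set $\widehat w=\sum_p\chi_p\,\tilde w(p)$, where $\tilde w$ is $w$ truncated to $[-M,M]$. Both sums run over cells only.

The operators $\Pi_n$ are uniformly bounded on $L^{2d+2}$ and converge strongly to the identity. Lemma 4.3 therefore gives, for each $k$,
$$\lim_{n\to\infty}\ \sup_{v\in\mathcal S_k}\|v-\Pi_nv\|_{L^{2d+2}}=0.\tag{4.5}$$

### 4.3 Locally, only one barrier is active

**Lemma 4.4.** *There is $r\in(0,1]$ such that, for all $\psi$ and $z$, both of the following hold on $Q_r(z)\cap Z$:*

1. *either $u^\psi>h_1$ everywhere, or $u^\psi\le\varphi$ everywhere;*
2. *either $u^\psi<h_2$ everywhere, or $u^\psi\ge\varphi$ everywhere.*

*Proof.* We prove the first assertion; the second is symmetric. Write $u=u^\psi$.

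The functions $u^{(0,1)}\le u\le u^{(1,0)}$ are continuous and equal $g$ at time $T$. So if $r_0$ is small and $t+4r_0^2>T$, the oscillation of $u-\varphi$ on $Q_{r_0}(z)\cap Z$ is at most $\gamma$, for every $\psi$. The assertion then holds for all $r\le r_0$. We also require $2Nr_0^2\le\gamma/2$.

Suppose now that $t+4r_0^2\le T$, and let $w_\pm=(u-\varphi+\gamma)^\pm$. For each $s\le r_0$, one of these two functions vanishes on at least half of $Q_s^+(z)$. For that function, (4.4) gives
$$\sup_{Q_s(z)}w_\pm\le(1-\vartheta)\sup_{Q_{2s}(z)}w_\pm+Ns^2,$$
with a fixed $\vartheta\in(0,1)$.

After $2n$ halvings of $r_0$, one of the two functions has been reduced at least $n$ times. Its supremum on $Q_r(z)$, where $r=4^{-n}r_0$, is at most $2M(1-\vartheta)^n+2Nr_0^2$. For a fixed large $n$ this is at most $\gamma$. Thus either $u\le\varphi$ on $Q_r(z)$, or $u\ge\varphi-2\gamma>h_1$ there. $\square$

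## 5 Generalized mixed games with Borel stopping regions

**Theorem 5.1 (Approximation by compact sets).** *Suppose that Assumption 2.1 holds, and let $D_1,D_2$ be arbitrary Borel subsets of $Z$. For each $z_0$ and each $\varepsilon>0$, there are compact sets $K_i\subset D_i$ and $F_i\subset Z\setminus D_i$ such that*
$$\overline u(F_1,K_2)\le\underline u(K_1,F_2)+\varepsilon .$$

Together with Lemma 3.2, this gives the following result.

**Theorem 5.2 (Existence of the value).** *Under Assumption 2.1, the game has a value for all Borel stopping regions $D_1,D_2$. Moreover,*
$$\underline V=\overline V=\sup_{K_1,F_2}\underline u(K_1,F_2)=\inf_{F_1,K_2}\overline u(F_1,K_2),$$
*where $K_i$ ranges over the compact subsets of $D_i$ and $F_i$ over those of $Z\setminus D_i$.*

The rest of this section proves Theorem 5.1. We first reduce it to the case where (P) holds.

Let $\Phi$ be the Lipschitz periodic map that folds $\mathbb R^d$ onto $x_0+[-\rho,\rho]^d$ by reflections. Compose all data and cutoffs with $\Phi$, and replace $D_i$ by its preimage under $(t,x)\mapsto(t,\Phi(x))$. Assumption 2.1 is preserved. By Lemma 4.1 with $k=0$, each $u^\psi(z_0)$ changes by at most $C_0e^{-\kappa\rho}$. The images of the compact sets found for the periodic problem then serve for the original one, up to twice this error.

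Next, replacing $h_2$ by $h_2+\eta$, with $0<\eta\le1$ and the same $M$, changes each $u^\psi$ by at most $\eta$. We may therefore assume (P).

### 5.1 One stopping region

In this subsection $\psi$ denotes a single cutoff, and $G_k^\psi$ stands for $G_k^{(\psi,0)}$.

**Proposition 5.3.** *Let $D\subset Z$ be Borel. Let $m_0$ be admissible at level $k_0$, let $p_0$ be a probe, and let $\eta>0$. There are compact sets $K\subset D$ and $F\subset Z\setminus D$ such that*
$$p_0(G_{k_0}^\psi m_0)\le p_0(G_{k_0}^{\psi'}m_0)+\eta$$
*whenever $\psi=0$ near $F$ and $\psi'=1$ near $K$.*

*Proof.* **Step 1: the scales.** Let $\delta=\min(\eta/21,1/10)$, $\delta_k=\delta4^{-k}$ and $e_k=10\delta_k$. Define $\rho_k$ by
$$C_0\exp(-\kappa2^{k/2}\rho_k)=\delta_k .$$
Then $\sum_k\rho_k<\infty$.

Choose generations $n_{k_0}<n_{k_0+1}<\cdots$, the first being that of $p_0$, such that for each $k\ge k_0$:

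- the cells of generation $n_{k+1}$ have diameter at most $\min(\rho_k,\rho_{k+1})$;
- with $\Pi=\Pi_{n_{k+1}}$, for all $v\in\mathcal S_k\cup\mathcal S_{k+1}$, all sources $m$ and all $\psi$,
$$\big\|G_j^\psi(m\pm2^kv)-G_j^\psi(m\pm2^k\Pi v)\big\|_\infty\le\delta_k,\qquad j=k,\ k+1.\tag{5.1}$$

This is possible by Lemma 4.2 and (4.5).

**Step 2: an auxiliary game.** A *position of level $k$* is a quadruple $\nu=(k,p,m,c)$, where $p$ is a probe of generation $n_k$, $m$ is admissible at level $k$, and $c$ is real. Set
$$\mathrm{val}^\psi(\nu)=p(G_k^\psi m).$$
Two players, Prover and Refuter, move between positions. Informally, Prover asserts that this quantity is at most $c$ when stopping is allowed in $D$. At the position $\nu$, the rules are as follows.

- If $\mathrm{val}^1(\nu)\le c$, the game ends and Prover wins.
- If $\mathrm{val}^0(\nu)>c$, the game ends and Refuter wins.
- Otherwise, write $p=\sum\alpha_{p'}p'$ as a convex combination of probes of generation $n_{k+1}$. Prover chooses a function $w$ on all the probes of that generation, valued in $\delta_k\mathbb Z\cap[-M-1,M+1]$, such that
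$$\sum\alpha_{p'}w(p')\le c .$$
Refuter then chooses a probe $p'$ of that generation within distance $2\rho_k$ of $p$. The new position is
$$\big(k+1,\ p',\ m+2^k\widehat w,\ w(p')\big).$$

The first two cases exclude each other, since $\mathrm{val}^0\le\mathrm{val}^1$. In the third, Prover has a legal move because $c\ge-M$, and the new source is admissible.

In an infinite run, the probes converge to a point of $Z$. Refuter wins the run if and only if this point belongs to $D$.

Each player has finitely many moves at each turn, and the limit point depends continuously on the run. By Martin's theorem [18], a game of perfect information with a Borel winning set is determined. So from each initial position, one of the players has a winning strategy.

Fix a winning strategy. The histories consistent with it form a finitely branching tree. The limit points of its infinite branches form a compact set $\Lambda$. We have $\Lambda\cap D=\emptyset$ if the winner is Prover, and $\Lambda\subset D$ if the winner is Refuter. We need the following property.

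$(*)$ For each neighborhood $O$ of $\Lambda$, there is $n$ such that, at every position of level $n$ in the tree, the closed $\rho_n$-neighborhood of the probe lies in $O$.

Indeed, fix $l>k_0$. By König's lemma, for large $n$, every history of level $n$ has its ancestor of level $l$ on an infinite branch. Its probe therefore lies within $C\sum_{k\ge l}\rho_k$ of $\Lambda$. Taking $l$ large proves $(*)$. If $\Lambda$ is empty, the tree is finite and $(*)$ is vacuous.

**Step 3: Prover's strategy gives an upper bound.** Suppose that the winner is Prover, and let $\psi=0$ near $\Lambda$. Choose $n$ by $(*)$ for a neighborhood on which $\psi=0$. We show by backward induction that every position $\nu=(k,p,m,c)$ of the tree with $k\le n$ satisfies
$$\mathrm{val}^\psi(\nu)\le c+e_k.\tag{5.2}$$

At a terminal position, $\mathrm{val}^\psi\le\mathrm{val}^1\le c$. At level $n$ we have $\mathrm{val}^0\le c$, because Refuter has not won. Lemma 4.1 then gives $\mathrm{val}^\psi\le\mathrm{val}^0+\delta_n$.

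Now let $\nu$ be nonterminal with $k<n$, and let $w$ be Prover's move. Put
$$v=G_k^\psi m,\qquad v_1=G_{k+1}^\psi(m+2^k\widehat w).$$
By the induction hypothesis,
$$p'(v_1)\le w(p')+e_{k+1}\quad\text{for every probe $p'$ within distance $2\rho_k$ of }p.\tag{5.3}$$
Since $|v_1|\le M$, this remains true after truncation of $w$. Hence $\Pi v_1\le\widehat w+e_{k+1}$ on the $\rho_k$-neighborhood of $p$.

By (4.2), $v_1=G_k^\psi\big(m+2^k(\widehat w-v_1)\big)$. By (5.1), the function
$$v_2=G_k^\psi\big(m+2^k(\widehat w-\Pi v_1)\big)$$
satisfies $|v_2-v_1|\le\delta_k$. Its source is at least $m-2^ke_{k+1}$ on the $\rho_k$-neighborhood of $p$. Lemma 4.1 therefore gives, on the support of $p$,
$$v\le v_2+e_{k+1}+\delta_k\le v_1+e_{k+1}+2\delta_k .$$
By (5.3) and the legality of $w$, we have $p(v_1)\le c+e_{k+1}$. Thus
$$p(v)\le c+2e_{k+1}+2\delta_k=c+7\delta_k,$$
which proves (5.2).

**Step 4: Refuter's strategy gives a lower bound.** Suppose that the winner is Refuter, and let $\psi=1$ near $\Lambda$. Choose $n$ by $(*)$ for a neighborhood on which $\psi=1$. We show that every position of the tree with $k\le n$ satisfies
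$$\mathrm{val}^\psi(\nu)\ge c-e_k.\tag{5.4}$$

At a terminal position, $\mathrm{val}^\psi\ge\mathrm{val}^0>c$. At level $n$ we have $\mathrm{val}^1>c$, and Lemma 4.1 gives $\mathrm{val}^\psi\ge\mathrm{val}^1-\delta_n$.

Let $\nu$ be nonterminal with $k<n$, put $v=G_k^\psi m$, and suppose that $p(v)<c-e_k$. For each probe $p'$ of generation $n_{k+1}$, choose $w(p')\in\delta_k\mathbb Z$ with
$$p'(v)+9\delta_k\le w(p')\le p'(v)+10\delta_k .$$
This is a legal move for Prover, and $\widehat w\le\Pi v+10\delta_k$. By (4.1), (5.1) and (4.2),
$$G_{k+1}^\psi(m+2^k\widehat w)\le G_{k+1}^\psi(m+2^k\Pi v)+5\delta_k\le v+6\delta_k .$$
Let $p'$ be the answer prescribed by Refuter's strategy. The value of the resulting position is at most
$$p'(v)+6\delta_k\le w(p')-3\delta_k<w(p')-e_{k+1}.$$
This contradicts the induction hypothesis, so (5.4) holds.

**Step 5: conclusion.** From the position $(k_0,p_0,m_0,c)$, Refuter wins if $c<-M$ and Prover wins if $c\ge M$. By determinacy, there is $c\in\delta\mathbb Z$ such that Refuter wins for $c$ and Prover wins for $c+\delta$. Let $K$ and $F$ be the corresponding compact sets $\Lambda$. For $\psi,\psi'$ as in the statement, (5.2) and (5.4) give
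$$p_0(G^\psi_{k_0}m_0)\le c+\delta+e_{k_0}\le p_0(G^{\psi'}_{k_0}m_0)+21\delta.\qquad\square$$

Changing $v$ into $-v$ gives the same result for the upper barrier.

### 5.2 Two stopping regions

*End of the proof of Theorem 5.1.* Take $r$ from Lemma 4.4 and let $\rho=r^2/2$. Choose $j\ge1$ so large that
$$C_0\exp(-\kappa2^{j/2}\rho)\le\eta:=2^{-j}\varepsilon/8 .$$
For $u\in\mathcal S_0$, set $\mathcal G^\psi u=G_j^\psi\big((2^j-1)u\big)$. By (4.2), $u^\psi=\mathcal G^\psi u^\psi$.

By Lemma 4.2 and (4.5), we can fix a generation $n$, with cells of diameter at most $\rho$, such that
$$\|\mathcal G^\psi u-G_j^\psi((2^j-1)\Pi_nu)\|_\infty\le\eta\qquad\text{for all $u\in\mathcal S_0$ and all }\psi.\tag{5.5}$$
All probes below are of generation $n$.

There are finitely many functions $w$ from the probes to $\eta\mathbb Z\cap[-M,M]$. By (5.5) and (4.1), for each $u\in\mathcal S_0$ one of them satisfies
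$$\|\mathcal G^\psi u-G_j^\psi((2^j-1)\widehat w)\|_\infty\le2\eta\qquad\text{for all }\psi.$$
Apply Proposition 5.3 with accuracy $\eta$ to $D_1$, and its symmetric form to $D_2$, for each probe and each of the sources $(2^j-1)\widehat w$. Taking finite unions, we obtain compact sets $K_i\subset D_i$ and $F_i\subset Z\setminus D_i$ with the following property. If
$$\psi_1=0\text{ near }F_1,\qquad\psi_2=1\text{ near }K_2,\qquad\psi_1'=1\text{ near }K_1,\qquad\psi_2'=0\text{ near }F_2,$$
then, for every $u\in\mathcal S_0$ and every probe $p$,
$$p(\mathcal G^{(\psi_1,0)}u)\le p(\mathcal G^{(\psi_1',0)}u)+5\eta,\qquad p(\mathcal G^{(0,\psi_2)}u)\le p(\mathcal G^{(0,\psi_2')}u)+5\eta.\tag{5.6}$$

Fix such cutoffs. Put $u=u^\psi$, $u'=u^{\psi'}$ and $\Delta=\max_p\big(p(u)-p(u')\big)^+$. Then $\Pi_nu\le\Pi_nu'+\Delta$. By (5.5) and (4.1), for every pair $\phi$ of cutoffs,
$$\mathcal G^\phi u\le\mathcal G^\phi u'+(1-2^{-j})\Delta+2\eta.\tag{5.7}$$

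Let $p$ be a probe. The boxes $B_\rho(z)$, for $z$ in its support, lie in a single cylinder $Q_r$. By Lemma 4.4, one of three cases occurs on this cylinder.

*First case: $u>h_1$.* Then $u$ is a subsolution there of the problem that defines $\mathcal G^{(0,\psi_2)}u$. Using successively Lemma 4.1, (5.6), monotonicity in the first cutoff and (5.7), we get
$$\begin{aligned}p(u)&\le p(\mathcal G^{(0,\psi_2)}u)+\eta\le p(\mathcal G^{(0,\psi_2')}u)+6\eta\\&\le p(\mathcal G^{\psi'}u)+6\eta\le p(u')+(1-2^{-j})\Delta+8\eta .\end{aligned}$$

*Second case: $u'<h_2$.* Then $u'$ is a supersolution there of the problem that defines $\mathcal G^{(\psi_1',0)}u'$. Using monotonicity in the second cutoff, (5.6), (5.7) and Lemma 4.1, we get
$$\begin{aligned}p(u)&\le p(\mathcal G^{(\psi_1,0)}u)\le p(\mathcal G^{(\psi_1',0)}u)+5\eta\\&\le p(\mathcal G^{(\psi_1',0)}u')+(1-2^{-j})\Delta+7\eta\le p(u')+(1-2^{-j})\Delta+8\eta .\end{aligned}$$

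*Third case: $u\le\varphi\le u'$.* Then $p(u)\le p(u')$.

It follows that $\Delta\le(1-2^{-j})\Delta+8\eta$, that is, $\Delta\le\varepsilon$. The Dirac mass at $z_0$ is one of the probes, so $u^\psi(z_0)\le u^{\psi'}(z_0)+\varepsilon$. Taking the supremum over $\psi$ and the infimum over $\psi'$ completes the proof. $\square$

## 6 Relation with variational inequalities and capacities

For $D\subset Z$, let $R_D(z)$ be the infimum of $w(z)$ over all bounded lower semicontinuous viscosity supersolutions $w$ of $-\partial_tw-H[w]=0$ such that $w(T,\cdot)\ge g$ and $w\ge h_1$ on $D$. This is the Perron solution of the variational inequality whose obstacle $h_1$ is imposed on $D$ only. In potential theory it is called the reduced function.

**Theorem 6.1 (Capacitability).** *Under Assumption 2.1, for every Borel set $D\subset Z$ and every $z_0$ with $t_0<T$,*
$$R_D(z_0)=\sup\{R_K(z_0):\ K\subset D\text{ compact}\}.$$

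*Proof.* The inequality $\ge$ is clear. Apply Theorem 5.1 with $D_1=D$ and $D_2=\emptyset$, so that $K_2=\emptyset$.

Let $\psi^n$ be increasing cutoffs that vanish near $F_1$ and are eventually equal to $1$ at each point outside $F_1$. The functions $u^{(\psi^n,0)}$ never touch the upper barrier $M$. Their increasing limit is thus a lower semicontinuous supersolution of the equation. It equals $g$ at time $T$ and dominates $h_1$ on $D$. Hence $R_D(z_0)\le\overline u(F_1,\emptyset)$.

Let $w$ be any competitor in the definition of $R_{K_1}$, and let $\eta>0$. By comparison, $w\ge-M$. By lower semicontinuity, $w+\eta>h_1$ on a neighborhood of $K_1$. If $\psi'$ is supported in this neighborhood and equals $1$ near $K_1$, comparison gives $u^{(\psi',0)}\le w+\eta$. Therefore $\underline u(K_1,F_2)\le R_{K_1}(z_0)$.

It follows that $R_D(z_0)\le R_{K_1}(z_0)+\varepsilon$. $\square$

**Remark 6.2 (Subadditivity fails).** The following example adapts the lacunary constructions of [23, 17]. Let $d=1$, $f=0$ and $g=0$. Let $0\le h_1\le1$, with $h_1(t_1,\cdot)=1$ for some $t_1\in(t_0,T)$. Suppose that $dX=b\,dW$, where player 2 chooses $b\in\{1,2\}$. Put $S(x)=N^{-1}\sum_{k\le N}\cos(\lambda_kx)$, with $N$ large and $\lambda_1\ll\dots\ll\lambda_N$ large.

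Consider consecutive time windows of lengths $11\lambda_k^{-2}$, the last ending at $t_1$. In window $k$, player 2 uses $b=1$ for a time $10\lambda_k^{-2}$ and then observes $Y=\lambda_kX$. For the remaining time he uses $b=1$ if $\cos Y>0$, and $b=2$ otherwise. Given the past at the start of the window, the mean of $\cos(\lambda_kX)$ at its end is
$$e^{-1/2}E(\cos Y)^+-e^{-2}E(\cos Y)^-\ge1/10,$$
because $|E\cos Y|\le e^{-5}$ and $E|\cos Y|\ge(1-e^{-20})/2$.

Later windows hardly move $\lambda_kX$. By Chebyshev's inequality, $S(X_{t_1})\ge1/20$ with probability close to one. Reversing the rule gives $S(X_{t_1})\le-1/20$ instead. So for $D_\pm=\{t_1\}\times\{\pm S\ge0\}$, both $R_{D_+}(z_0)$ and $R_{D_-}(z_0)$ are arbitrarily small, whereas $R_{D_+\cup D_-}(z_0)=1$.

**Remark 6.3 (Nondegeneracy is needed).** Let $\sigma=0$, $d=2$, $T=3$, $z_0=0$, $f=0$ and $g=0$, with $0\le h_1\le1$ and $h_1(2,\cdot)=1$. Suppose that player 1 steers $X^1$ to any point of $[0,1]$ during $[0,1]$, and that player 2 then does the same with $X^2$ during $[1,2]$. Take
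$$D_1=\{2\}\times\{x:\ x^2\ne\mathbf 1_{\{x^1>1/2\}}\},\qquad D_2=\emptyset .$$
A compact set disjoint from $D_1$ misses the vertical line at time $2$ over some $x^1$ slightly larger than $1/2$. Hence $\overline u=1$. On the other hand, player 2 can stay at a positive distance from any compact subset of $D_1$, uniformly in $x^1$. Hence $\underline u=0$, and the conclusion of Theorem 5.1 fails.

## 7 Appendix

**Proof of Theorem 3.1.** The argument is a variant of Sîrbu's asymptotic Perron method [21]. It does not use nondegeneracy.

*Existence.* Let $\mathcal W$ be the class of functions $w=\max(\phi_1,\dots,\phi_N)$, with each $\phi_i$ smooth and bounded together with its derivatives, such that:

- $w\le U$ and $w(T,\cdot)\le g$;
- at each point with $t<T$, some $\phi_i$ equal to $w$ there satisfies $\phi_i\le L$ or $\partial_t\phi_i+H[\phi_i]\ge0$.

This class is stable under maxima, and its members are subsolutions. It contains every such smooth function that lies below $L$. If $\phi(x)\le g(x)-\eta$ is smooth with $\eta>0$, it also contains $\phi-C(T-t)$ for large $C$. Thus $w^-=\sup\mathcal W$ is bounded and lower semicontinuous, $w^-\ge L$, and $w^-(T,\cdot)=g$.

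We check that $w^-$ is a supersolution. Suppose that $\phi$ touches $w^-$ strictly from below at $z$, with $w^-(z)<U(z)$ and $\partial_t\phi+H[\phi]>0$ at $z$. Choose a small closed ball $B$ centered at $z$ and a small $\eta>0$ such that:

- on $B$, the function $\phi+\eta$ stays below $U$ and satisfies the same strict differential inequality;
- on the closure of $B\setminus\frac12B$, we have $\phi+\eta<w^-$.

By compactness, some $w\in\mathcal W$ exceeds $\phi+\eta$ on this annulus. Take a smooth $\tilde\phi$ equal to $\phi+\eta$ on $\frac12B$, at most $\phi+\eta$ on $B$, and equal to a constant below $\inf w$ outside $B$. Then $\max(w,\tilde\phi)$ belongs to $\mathcal W$ and exceeds $w^-$ at $z$, a contradiction.

The symmetric construction gives a subsolution $w^+$ that is an infimum of supersolutions. Comparison yields $w^+\le w^-\le w^+$. So $v=w^-$ is a continuous solution, and it is unique by comparison.

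*Strategies.* Take $w\in\mathcal W$ with $w(z_0)\ge v(z_0)-\eta$. If a constant $c$ is as in the statement, then $c\in\mathcal W$ and we may assume $w\ge c$. Consider a grid $t_0=s_0<\dots<s_l=T$ of mesh $h$.

At date $s_j$, player 1 selects a function $\phi_i$ as in the definition of $\mathcal W$ at the point $(s_j,X_{s_j})$. If $\phi_i\le L$ there, he stops; note that then $L\ge c$. Otherwise he chooses $a$ such that
$$\partial_t\phi_i+\inf_bH^{a,b}[\phi_i]\ge-\eta$$
at that point. The functions $\partial_t\phi_i+H^{a,b}[\phi_i]$ are uniformly continuous, uniformly in $(a,b)$. So these choices can be made measurable, with countably many values.

Fix a control and a stopping time of player 2. Let $\tau=\tau_1\wedge\tau_2$, and switch the driver off after $\tau$. Put $\xi_j=I$ on $\{\tau<s_j\}$, and $\xi_j=w(s_j,X_{s_j})$ on $\{\tau\ge s_j\}$. We claim that
$$\xi_j\le\mathcal E_{s_j,s_{j+1}}(\xi_{j+1})+(C\eta+o(1))(s_{j+1}-s_j),\tag{7.1}$$
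where $o(1)$ tends to $0$ with $h$, uniformly in the behavior of player 2.

The claim is clear if $\tau<s_j$ or if player 1 stops at $s_j$. Otherwise, since $\phi_i\le w\le U$, we have
$$\xi_{j+1}\ge\phi_i(\tau\wedge s_{j+1},X_{\tau\wedge s_{j+1}}).$$
By Itô's formula, $\phi_i(s,X_s)$ solves a BSDE whose driver exceeds $f$ by $-(\partial_t\phi_i+H^{a,b}[\phi_i])(s,X_s)$. This excess is at most $\eta$ plus a bounded modulus of $h+|X_s-X_{s_j}|$. The comparison theorem and (2.1) give (7.1).

Finally, $\xi_l\le I$, and $\mathcal E(\xi+\theta)\le\mathcal E(\xi)+\theta$ for constants $\theta\ge0$. Iterating (7.1) gives $J\ge w(z_0)-C\eta-o(1)$. The argument for player 2 is the same, with $H=\inf_b\sup_aH^{a,b}$; simultaneous stopping can only help him, since $L\le U$. $\square$
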